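\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{\Large A sampling formula for pangenomes and the optimal estimation of horizontal gene transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bacteria gain genes, lose genes and pass genes to each other. In the infinitely many genes model of Baumdicker and Pfaffelhuber (2014), this happens at rates $\theta$, $\rho$ and $\gamma$. We determine how well these rates can be measured from the gene content of $n$ individuals. Our main tool is an asymptotic sampling formula, valid for Moran populations with general mutation, recombination, selection and transfer: after $m$ individuals, the entire remaining sample follows an explicit urn, up to a total variation error which is polynomially small in $m$. For large genomes with $\theta\le n^{1/13}$, the optimal error for $\gamma$ is of order $(\theta\log n)^{-1/2}$ until $\log n$ reaches $\theta$, and of order $1/(\theta\log(\theta^{-1}\log n))$ far beyond. For fixed parameters, the model is locally asymptotically mixed normal with the three rates $\sqrt{\log n}$, $\sqrt{\log\log n}$ and $\log\log n$. We compute the information matrix and give an efficient estimator. Its limit theorem also holds under arbitrary bounded selection, so transfer can be told apart from selection.
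\end{abstract}

\section{Introduction}
Two bacteria of the same species may differ by hundreds of genes. The set of all genes in a population, its \emph{pangenome} (Tettelin et al., 2005), is shaped by gene gain, gene loss and horizontal gene transfer (HGT). It is debated how much of this diversity is due to neutral exchange and how much to selection (McInerney et al., 2017; Andreani et al., 2017). A basic task is therefore to measure the amount of HGT from a sample of genomes.

The \emph{infinitely many genes model} of Baumdicker et al.\ (2010) describes gain and loss along a coalescent, and has been fitted to data by Baumdicker et al.\ (2012) and Collins and Higgs (2012). Baumdicker and Pfaffelhuber (2014), cited as [BP] below, added HGT within the population. They obtained the expected gene frequency spectrum and, for small transfer rates, some variances. These results leave open whether the transfer rate can be estimated at all. The likelihood is unknown, and all genes share one random genealogy. In addition, as [BP] observe, the frequency of a transferred gene follows the same diffusion as that of a selected one. A likelihood method exists on fixed phylogenies (Kelly and Nicholls, 2017), but in a population almost all donors are unsampled.

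For mutation alone, such questions are classical. In the infinite alleles model the sample is generated by an urn (Ewens, 1972; Hoppe, 1984). Mutation rates are estimated at rate $\sqrt{\log n}$ (Watterson, 1975; Fu and Li, 1993), also under selection (Joyce, 1995), whereas selection itself cannot be estimated consistently (Joyce, 1994). For more complex models one uses approximations to the law of the next individual given the previous ones (Stephens and Donnelly, 2000; Li and Stephens, 2003). De Iorio and Griffiths (2004) derive such approximations from the stationarity equations, which are our starting point as well. Rigorous large sample asymptotics for finitely many types are due to Favero and Hult (2022). Doubly logarithmic growth, which we will meet below, was noted by Myers (2003) for the number of detectable recombination events.

In this paper we prove that an explicit urn is asymptotically exact for the whole infinite sample, on any type space and under a second moment condition only (Theorem~\ref{T1}). We then use it to solve the estimation problem. Theorem~\ref{T2} gives the optimal precision for the transfer rate as a function of sample size and genome size. Theorem~\ref{T3} gives an estimator of all three rates which is valid under selection, and Theorem~\ref{T4} shows that it is efficient. To our knowledge, no consistent estimator of the transfer rate was known in this model.

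Section~\ref{S:model} describes the model. The results are stated in Section~\ref{S:results} and interpreted in Section~\ref{S:disc}. Section~\ref{S:urn} develops the urn approximation, and Section~\ref{S:proofs} contains the proofs of the theorems.

\section{The model}\label{S:model}
Let $E$ be a standard Borel space of types, and let $Q(h,h';dk)$ be a finite kernel from $E^2$ to $E$ with total mass $q(h,h')$. Consider a Moran population of size $N$. For each ordered pair of individuals, of types $h$ and $h'$, the first becomes a copy of the second at rate $1/2$, and jumps to type $k$ at rate $Q(h,h';dk)/(2N)$. As $N\to\infty$, stationarity turns into the following condition, in which $\xi^{i\leftarrow k}$ is $(\xi_1,\dots,\xi_n)$ with $\xi_i$ replaced by $k$.

\begin{definition}[Equilibrium]
An \emph{equilibrium} for $Q$ with bound $B\ge1$ is the law $\PP$ of an exchangeable sequence $\xi_1,\xi_2,\dots$ in $E$ with $\E[q(\xi_1,\xi_i)^2]\le B^2$ for $i=1,2$, such that for all $n$ and all bounded measurable $F$ on $E^n$,
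\begin{equation}\label{eq:stat}
\sum_{i\ne j\le n}\E[F(\xi^{i\leftarrow\xi_j})-F(\xi)]+\sum_{i\le n}\E\int Q(\xi_i,\xi_{n+1};dk)\big(F(\xi^{i\leftarrow k})-F(\xi)\big)=0 .
\end{equation}
\end{definition}

We write $\mu_j=\frac1j\sum_{i\le j}\delta_{\xi_i}$, $\mathcal F_j=\sigma(\xi_1,\dots,\xi_j)$, $\mu$ for the de Finetti measure, and $x_h=\mu(\{h\})$. The total variation norm is $\|\cdot\|$, and $d(P,P')=\frac12\|P-P'\|$.

In the model of [BP], a type is a finite set $h\subset[0,1]$ of genes. For $\vt=(\theta,\rho,\gamma)\in(0,\infty)^3$,
\begin{equation}\label{eq:Q}
Q(h,h';\cdot)=\theta\int_0^1\delta_{h\cup u}\,du+\rho\sum_{u\in h}\delta_{h\setminus u}+\gamma\sum_{u\in h'\setminus h}\delta_{h\cup u},
\end{equation}
where $u$ stands for $\{u\}$. The three terms are gene gain, gene loss and HGT. For this kernel, constants $c,C$ are uniform for $\theta$ bounded away from zero and $(\rho,\gamma)$ in compact subsets of $(0,\infty)^2$.

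\begin{lemma}[The large population limit]\label{l:model}
As $N\to\infty$, the law of $n$ individuals from the stationary Moran model with kernel \eqref{eq:Q} converges in total variation to a law $\PP^n_\vt$. These laws define an equilibrium $\PP_\vt$ with $B\le C\theta$. The map $\vt\mapsto\PP_\vt^n$ is continuous in total variation, and for $n\ge2$,
\begin{equation}\label{eq:kl}
d(\PP^n_{\theta,\rho,\gamma},\PP^n_{\theta,\rho,\gamma'})\le C|\gamma-\gamma'|\sqrt{\theta\log n}.
\end{equation}
\end{lemma}

\begin{proof}
We use three facts from [BP] (Lemma 5.6, Lemma 5.2, and Theorem 2 with its proof). The sample converges weakly. The ancestral gene transfer graph of one gene, in which $n$ lines coalesce at rate $1$ per pair, end at rate $\rho/2$ and split at rate $\gamma/2$, has a length $\mathcal L_n$ with finite moments. Finally, $\E\mathcal L_n\le C\log(n+1)$, and the mean genome size $\frac\theta2\E\mathcal L_1$ is continuous in $\vt$. The length is stochastically monotone in $\rho$ and $\gamma$, and dominates the corresponding length for finite $N$.

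The sample consists of the number of genes with each presence/absence pattern, together with independent uniform labels. Hence weak convergence implies convergence in total variation. Given the resampling events, genes evolve independently, so $|\xi_1|$ is Poisson with mean $\theta/2$ times the conditional expected length of its graph. Thus $\E|\xi_1|^2\le C\theta^2$, and fourth moments are bounded, uniformly in $N$. Stationarity gives \eqref{eq:stat} up to $O(1/N)$, and we can pass to the limit. Raising $\theta$ or $\gamma$, or lowering $\rho$, only adds genes in the graphical construction. So continuity of the mean genome size implies continuity of $\PP^n_\vt$.

For \eqref{eq:kl}, generate potential transfers with parameter $\gamma^*=2\max(\gamma,\gamma')$, and activate each with probability $\gamma/\gamma^*$ or $\gamma'/\gamma^*$. Condition on everything except these decisions. A decision matters only if the transfer lies on a loss-free path from the gain of its gene to the sample. Then its recipient lies in the graph of the sample, and the gain lies in the graph started from its donor. The expected number of such transfers is at most $\frac\theta2\frac{\gamma^*}2\E\mathcal L_n\E\mathcal L_1$, with lengths computed for $\gamma^*$. Each contributes at most $C(\gamma-\gamma')^2$ to the relative entropy, and Pinsker's inequality gives \eqref{eq:kl}.
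\end{proof}

\begin{remark}[Selection]\label{r:sel}
Selection is modelled by adding $\sigma(h,h')\delta_{h'}$ to \eqref{eq:Q}, where $\sigma\ge0$ is any bounded measurable function. This allows for gene-specific effects, epistasis and frequency dependence. Equilibria still exist. Indeed, letting each potential selection event transfer all genes of the parent gives a dominating population, whose graphs split at rate $(\gamma+\sup\sigma)/2$ and whose labels are uniform. Hence the sample laws have bounded moments and are absolutely continuous with respect to $\PP_\vt^n$, uniformly in $N$. Their setwise limit points are equilibria.
\end{remark}

\section{Results on Sampling and Estimation}\label{S:results}
For a probability measure $\nu$ on $E$, let $K(\nu)=\iint\nu(dh)\nu(dh')Q(h,h';\cdot)$. The \emph{urn} associated with $Q$ draws $\xi_{j+1}$, given $\mathcal F_j$, from
\begin{equation}\label{eq:urn}
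\pi_j=\frac{j\mu_j+K(\mu_j)}{j+\kappa_j},\qquad\kappa_j=\|K(\mu_j)\|.
\end{equation}
Let $\PP^{(m)}$ be the law on $E^{\mathbb N}$ under which $\xi_1,\dots,\xi_m$ are distributed as under $\PP$, and all later individuals are drawn from the urn.

\begin{theorem}[Sampling formula]\label{T1}
There is an absolute constant $C$ such that for every type space, every kernel, every equilibrium with bound $B$ and every $m\ge1$,
\[ d(\PP,\PP^{(m)})\le CB\,m^{-1/11}. \]
\end{theorem}

\begin{remark}[Scope]
For the infinite alleles model, \eqref{eq:urn} is Hoppe's urn. The theorem also covers parent-dependent mutation, recombination and gene conversion, each with or without selection. The exponent is not optimized.
\end{remark}

We now turn to genomes. For purely atomic $\nu$, let $y_u(\nu)=\nu\{h:u\in h\}$ be the frequency of gene $u$, and set
\[
l_k(\nu)=\sum_{u\notin k}\nu(k\cup u),\qquad t_k(\nu)=\sum_{u\in k}\nu(k\setminus u)\,y_u(\nu),\qquad a_k(\nu)=\rho l_k(\nu)+\gamma t_k(\nu).
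\]
Thus $a_k$ is the rate at which losses and transfers produce the type $k$. The sum $A(\nu)=\sum_kl_k(\nu)$ is the average number of genes, and $D(\nu)=\sum_kt_k(\nu)=\frac12\iint|h\triangle h'|\,d\nu\,d\nu$ is the average number of differences. We drop the argument when $\nu=\mu$.

First we let the genome size grow with $n$. Put $m=\lceil(\theta\log n)^{12}\rceil$. Let $\mathcal T$ be the set of types $k\notin\{\xi_1,\dots,\xi_m\}$ with $l_k(\mu_m)=0<t_k(\mu_m)$, and set
\[
\tilde\gamma_n=\frac{|\mathcal T\cap\{\xi_1,\dots,\xi_n\}|}{V},\qquad V=\sum_{j=m}^{n-1}\frac1j\sum_{k\in\mathcal T\setminus\{\xi_1,\dots,\xi_j\}}t_k(\mu_m).
\]
The parameters enter this estimator only through the burn-in $m$.

\begin{theorem}[Optimal precision for large genomes]\label{T2}
Let $\theta=\theta_n\to\infty$ with $\theta\le n^{1/13}$, and let $(\rho,\gamma)$ vary in a compact subset of $(0,\infty)^2$. Set
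\[ \tau=\frac{\log n}\theta,\qquad\Psi_n=\theta^2\log(1+\tau)\log(e+\tau). \]
Then $\tilde\gamma_n-\gamma=O_P(\Psi_n^{-1/2})$ under $\PP_\vt$. No estimator has a better rate, even if $\theta$ and $\rho$ are known: if $\gamma'-\gamma=o(\Psi_n^{-1/2})$, then $d(\PP^n_{\theta,\rho,\gamma},\PP^n_{\theta,\rho,\gamma'})\to0$.
\end{theorem}

For fixed parameters we obtain exact constants. Call a type a \emph{gain type} if at its first appearance it carries a gene not seen before, and a \emph{rearranged type} otherwise. Let $z_j=(1,0,0)$ if $\xi_{j+1}$ is a new gain type, $z_j=(0,l_k(\mu_j),t_k(\mu_j))$ if $\xi_{j+1}=k$ is a new rearranged type, and $z_j=0$ otherwise. Define the concave function
\[
\ell_n(\vt)=\sum_{j<n:\,z_j\ne0}\log(\vt\cdot z_j)-\sum_{j<n}\frac1j\Big(\theta+\sum_{k\notin\{\xi_1,\dots,\xi_j\}}\big(\rho l_k(\mu_j)+\gamma t_k(\mu_j)\big)\Big).
\]
Let $\hat\vt_n$ be its maximizer and $S_n=\nabla\ell_n(\vt)$ its gradient at the true parameter. Put $\Gamma_n=\operatorname{diag}(\sqrt{\log n},\sqrt{\log\log n},\log\log n)$, and let $I$ be the random diagonal matrix with entries
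\[
I_1=\frac1\theta,\qquad I_2=\theta\sum_hx_h\sum_{u\in h}\frac1{(\rho+\gamma x_{h\setminus u})^2},\qquad I_3=\frac{\theta^2}{4\gamma^2}\Big(2-\sum_hx_h^2\Big).
\]
Below, $Z$ is a standard normal vector independent of the sample.

\begin{theorem}[Estimation under selection]\label{T3}
Fix $\vt\in(0,\infty)^3$, and let $\PP$ be any equilibrium for \eqref{eq:Q} with any bounded selection as in Remark~\ref{r:sel}. Then $\hat\vt_n$ exists with probability tending to one and, stably in distribution,
\[ \Gamma_n^{-1}S_n\Rightarrow I^{1/2}Z,\qquad\Gamma_n(\hat\vt_n-\vt)\Rightarrow I^{-1/2}Z . \]
In particular, equilibria with different $\vt$ are mutually singular, whatever the selection in each.
\end{theorem}

\begin{theorem}[Local asymptotic mixed normality]\label{T4}
For fixed $\vt\in(0,\infty)^3$ and $v_n\to v\in\mathbb R^3$, under $\PP_\vt$,
\[ \log\frac{d\PP^n_{\vt+\Gamma_n^{-1}v_n}}{d\PP^n_\vt}=v\cdot\Gamma_n^{-1}S_n-\tfrac12\,v\cdot Iv+o_P(1). \]
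\end{theorem}

\begin{remark}[Efficiency]
By the minimax theorem for such families (Jeganathan, 1982), any estimators $T_n$ satisfy
\[ \lim_{c\to\infty}\liminf_{n\to\infty}\sup_{|v|\le c}\E_{\vt+\Gamma_n^{-1}v}\big[w(\Gamma_n(T_n-\vt)-v)\big]\ge\E[w(I^{-1/2}Z)] \]
for every bounded, continuous, symmetric and quasi-convex loss $w$. So the limit law of $\hat\vt_n$ is the best possible.
\end{remark}

\section{Discussion: What Pangenomes Reveal}\label{S:disc}
The genealogy of $n$ individuals carries of order $\theta\log n$ transfers. Theorem~\ref{T2} says that a positive fraction of them is informative as long as $\log n\le\theta$. Beyond this point, most transfers recreate a genome which is already in the sample.

The reason is that a type $k$ is first produced when $\log n$ is of order $1/a_k$. The time of this first appearance gives a bounded amount of information, and later copies add little. There are about $\theta L$ types and $\theta L$ genes with frequency above $e^{-L}$. A loss needs one type, while a transfer needs a type and a gene. With $L=\log\log n$ and $\theta$ fixed, we obtain of order $L$ observations on $\rho$ and $L^2$ on $\gamma$. In the limit, transfer is thus easier to measure than loss.

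Transfer and selection act alike on the frequency of one gene. However, selection only multiplies existing genomes, while transfer creates new combinations of genes. The estimator $\hat\vt_n$ is built from first appearances of combinations, and this is why selection does not bias it.

Our results are asymptotic, and assume a well-mixed population and error-free data. Present data sets do not satisfy $\theta\le n^{1/13}$. For larger $\theta$, the lower bound \eqref{eq:kl} remains valid, and keeping only a fraction $n^{1/13}/\theta$ of the genes gives the error $O_P(n^{-1/26})$. We do not determine the optimal rate in that range.

\section{The Urn Approximation}\label{S:urn}
In this section $\PP$ is any equilibrium, and constants are absolute. A superscript $R$ means that $Q$ is replaced by $Q\,1_{\{q\le R\}}$. Note that
\begin{equation}\label{eq:trunc}
\|K^R(\nu)-K^R(\nu')\|\le2R\|\nu-\nu'\|,\qquad\E\|K(\nu)-K^R(\nu)\|\le B^2/R\quad\text{for }\nu=\mu_j,\mu .
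\end{equation}

\begin{lemma}[Consequences of stationarity]\label{l:stat}
For bounded symmetric $F$ on $E^{j+1}$,
\begin{equation}\label{eq:S}
\E\big[(j+q(\xi_{j+1},\xi_{j+2}))F(\xi_1,\dots,\xi_{j+1})\big]=\E\int(j\mu_j+K(\mu))(dk)\,F(\xi_1,\dots,\xi_j,k).
\end{equation}
This remains true if a bounded function of $\xi_1,\dots,\xi_j$ is subtracted from $F$. Moreover, $\xi_{j+1}$ is a new type with probability at most $B/j$, the measure $\mu$ is purely atomic, and
\begin{gather}
\E\sum_hx_h1_{\{x_h\le s\}}\le8Bs,\qquad\E\sum_hx_h^\eta\le C_\eta B^{1-\eta}\quad(0<\eta<1),\label{eq:x}\\
\E\|\mu_j-\mu\|\le C\sqrt{B/j},\qquad\E\|K(\mu_j)-K(\mu)\|\le CB^{5/4}j^{-1/4}.\label{eq:emp}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{eq:S} is \eqref{eq:stat} with $n=j+1$, divided by $n$. For functions of $\xi_1,\dots,\xi_j$ it holds by conditioning on $\mu$. Take for $F$ the number of types, and subtract the number of types among the first $j$. This gives $j\,\PP(\xi_{j+1}\text{ new})\le\E\|K(\mu)\|\le B$, that is, $\E(1-x_{\xi_1})^j\le B/j$. Hence $x_{\xi_1}>0$ almost surely. The choice $j=\lfloor1/s\rfloor$ gives $\PP(x_{\xi_1}\le s)\le8Bs$, and integration bounds $\E[x_{\xi_1}^{\eta-1}]$. Next, $\E[\|\mu_j-\mu\|\mid\mu]\le\sum_h\sqrt{x_h/j}$. The last claim follows from \eqref{eq:trunc} with $R=B^{3/4}j^{1/4}$.
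\end{proof}

\begin{lemma}[Changing the kernels]\label{l:comp}
Let $P'$ and $P''$ be laws of finite sequences with the same initial distribution and with predictive kernels $\pi_j'$ and $\pi_j''$. Let $\Delta=\sum_j\|\pi_j'-\pi_j''\|$. Then for every law $P$,
\[ d(P,P'')\le3d(P,P')+2\E_P[\Delta]. \]
\end{lemma}

\begin{proof}
Couple $P'$ and $P''$ maximally in each step. The probability to separate while the partial sum of $\Delta$ is at most $1$ is at most $\E_{P'}[1\wedge\Delta]$. The probability to separate later is at most $P'(\Delta>1)$. So $d(P',P'')\le2\E_{P'}[1\wedge\Delta]\le2\E_P[\Delta]+2d(P,P')$.
\end{proof}

We will use that replacing $K(\mu_j)$ by a measure $K'$ in \eqref{eq:urn} changes $\pi_j$ by at most $2\|K(\mu_j)-K'\|/j$. A \emph{P\'olya sequence} with base $\alpha$ has predictive laws proportional to $\alpha+\sum_{i\le j}\delta_{\zeta_i}$. It is an i.i.d.\ sample from a normalized gamma process with shape $\alpha$ (Blackwell and MacQueen, 1973).

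\begin{lemma}[Doubling the sample]\label{l:block}
The restrictions of $\PP$ and $\PP^{(m)}$ to $\mathcal F_{2m}$ are at distance at most $CBm^{-1/11}$.
\end{lemma}

\begin{proof}
We may assume that $m$ is large and $B\le m^{1/11}$. Put
\[ R=Bm^{1/10},\qquad r=\lceil Bm^{2/5}\rceil\le m,\qquad\ep=Bm^{-1/10}(\log m)^{3/2}. \]
We proceed in four steps, each with an error $O(\ep)$. The first two concern the unordered sample, and the last two restore the order.

\medskip\noindent\emph{Step 1: The unordered sample follows the truncated urn.}
Let $F$ be symmetric on $E^{j+1}$ with $|F|\le1$. Apply \eqref{eq:S} to $G=jF/(j+\kappa^R_{j+1})$, and replace $Q$ by $Q^R$ at cost $2B^2/R$. By exchangeability,
\[ \E[q^R(\xi_{j+1},\xi_{j+2})G]=\E\Big[G\iint q^R\,d\mu_{j+1}\,d\mu\Big]=\E[\kappa^R_{j+1}G]+O(R\sqrt{B/j}), \]
so the left side equals $j\E F+O(R\sqrt{B/j})$. On the right side, replace $K^R(\mu)$ by $K^R(\mu_j)$ at the same cost, and use $|\kappa^R_{j+1}-\kappa^R_j|\le4R/j$. We obtain
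\[ \Big|\E F(\xi_1,\dots,\xi_{j+1})-\E\int\pi_j^R(dk)F(\xi_1,\dots,\xi_j,k)\Big|\le\frac Cj\Big(\frac{B^2}R+R\sqrt{B/j}\Big). \]
The urn is a Markov chain on unordered samples, so these errors add up. Hence the unordered sample of size $2m$ is within $C\ep$ of the outcome of running $\pi^R$ from $\xi_1,\dots,\xi_r$.

\medskip\noindent\emph{Step 2: Freezing the urn.}
Let $\alpha=r\mu_r+K^R(\mu_r)$ and $p=\alpha/\|\alpha\|$. Given $\mathcal F_r$, let $\zeta$ be a P\'olya sequence with base $\alpha$. For $j\ge r$, let $\nu_j$ be the empirical measure of either $(\zeta_1,\dots,\zeta_j)$ or $(\xi_1,\dots,\xi_r,\zeta_1,\dots,\zeta_{j-r})$. In both cases, given $\mathcal F_r$, the mean of $\nu_j$ is within $2R/r$ of $\mu_r$, and the variance of $\nu_j(h)$ is at most $2p(h)/r$. Also $\|\nu_j-\mu_r\|\le2\sum|\nu_j(h)-\mu_r(h)|$, with the sum over the atoms of $\mu_r$. Their expected number is at most $CB\log m$. By the Cauchy--Schwarz inequality,
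\begin{equation}\label{eq:freeze}
\sum_{j=r}^{2m}\frac Rj\,\E\|\nu_j-\mu_r\|\le CR\log m\Big(\frac Rr+\sqrt{\frac{B\log m}r}\Big)\le C\ep .
\end{equation}
By \eqref{eq:trunc} and Lemma~\ref{l:comp}, the unordered sample is within $C\ep$ of the multiset $\{\xi_1,\dots,\xi_r,\zeta_1,\dots,\zeta_{2m-r}\}$.

\medskip\noindent\emph{Step 3: Restoring the order.}
Give colour $i$ to the part $\delta_{\xi_i}$ of $\alpha$ and colour $0$ to $K^R(\mu_r)$, and let draws inherit colours. The probability of colour counts $(n_0,\dots,n_r)$ with a given total depends only on $n_0$, and it is proportional to the same function of $n_0$ for all totals. Therefore the multiset from Step 2 has the law of $\{\zeta_1,\dots,\zeta_{2m}\}$ conditioned, given $\mathcal F_r$, on the presence of all colours $1,\dots,r$. A given colour is absent with probability $(\|\alpha\|-1)/(\|\alpha\|-1+2m)$. So the conditioning costs at most $r(r+R)/m\le C\ep$. Since $\xi$ and $\zeta$ are both exchangeable, the ordered vectors $(\xi_1,\dots,\xi_{2m})$ and $(\zeta_1,\dots,\zeta_{2m})$ are within $C\ep$ as well.

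\medskip\noindent\emph{Step 4: Removing the initial weights.}
Now let $\nu_j$ refer to $\zeta_1,\dots,\zeta_j$, and let $n_i$ be the colour counts among the first $m$ draws. Given $\mathcal F_r$ and these coloured draws, the rest of $\zeta$ is a P\'olya sequence with base $r\mu_r+m\nu_m+K^R(\mu_r)$. Removing $r\mu_r$ changes $r$ independent gamma variables from shape $n_i+1$ to shape $n_i$. Their Hellinger affinity is $\Gamma(n_i+\frac12)/\sqrt{\Gamma(n_i)\Gamma(n_i+1)}\ge1-1/(n_i+1)$. The cost is thus at most $(2\sum_{i=1}^r\E[1/(n_i+1)])^{1/2}$. Here $n_i$ is binomial with a $\mathrm{Beta}(1,\|\alpha\|-1)$ parameter, whose density is at most $r+R$. So
\[ \E\frac1{n_i+1}\le(r+R)\int_0^1\Big(1\wedge\frac1{mw}\Big)dw\le\frac{C(r+R)\log m}m, \]
and the cost is at most $C\ep$.

By \eqref{eq:freeze} and Lemma~\ref{l:comp}, we may next replace $K^R(\mu_r)$ by $K^R(\nu_j)$. So $\zeta$, and by Step 3 also $\xi$, is within $C\ep$ of its own first $m$ terms followed by the urn $\pi^R$. A last application of Lemma~\ref{l:comp}, with $P=\PP$, removes the truncation at cost $C(\ep+B^2/R)$.
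\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T4}}\label{S:proofs}
\subsection{Proof of Theorem \ref{T1}}
The laws $\PP^{(m)}$ and $\PP^{(2m)}$ use the same kernels from step $2m$ on. By Lemma~\ref{l:block}, their distance is at most $CBm^{-1/11}$. Summing over $m,2m,4m,\dots$ bounds the distance between $\PP^{(m)}$ and $\PP$ on $\mathcal F_n$, uniformly in $n$. \qed

\subsection{Proof of Theorem \ref{T2}}
We start with the analogue of \eqref{eq:x} for genes, which also holds under selection. Let $Y$ be the number of genes of $\xi_{j+1}$ which are absent from $\xi_1,\dots,\xi_j$. By dominated convergence, \eqref{eq:S} applies to the increment of the total number of genes. It gives $j\E Y\le\theta+(\gamma+\sup\sigma)\E Y$. Since $\E Y=\E\sum_uy_u(1-y_u)^j$ and $\E\sum_uy_u\le B/\rho$, we get
\begin{equation}\label{eq:y}
\E\sum_uy_u1_{\{y_u\le s\}}\le CBs .
\end{equation}
For the rest of this subsection $\sigma=0$, so that $B\le C\theta$. Let $H_M$ be the set of types among $\xi_1,\dots,\xi_M$. In the same way, \eqref{eq:S} gives $j\E[1+|\xi_{j+1}|;\,\xi_{j+1}\text{ new}]\le C\theta^2$. Together with $\E|\xi_1|\le C\theta$, this yields
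\begin{equation}\label{eq:size}
\E\sum_{h\in H_M}(1+|h|)\le C\theta^2\log(e+M/\theta).
\end{equation}
A gene is \emph{private} if exactly one of $\xi_1,\dots,\xi_M$ carries it. A \emph{neighbour} of $h$ is a type $h'$ with $|h\triangle h'|\in\{1,2\}$.

\begin{lemma}[Genomes are diverse]\label{l:flux}
Let $M\ge2$ and $r\in\mathbb N$.
\begin{enumerate}
\item[(a)] There are fewer than $r$ private genes with probability at most $Cr/\theta$. If $r\le M/2$, the same holds for the number of individuals with a private gene.
\item[(b)] Let $W_M$ be the average over $i\le M$ of the number of neighbours of $\xi_i$ in $H_M$. Then $\E W_M\le C\log M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X$ be either count, and apply \eqref{eq:stat} to $X\wedge r$. On $\{X<r\}$, gains increase $X$ at rate at least $\theta M/2$. A gene stops being private only by one of $2(M-1)$ resampling terms, by loss, or by transfer at rate at most $\gamma M$. So the negative jumps of $X$, weighted by their rates, sum to at most $CMX$. By concavity, those of $X\wedge r$ sum to at most $CMr$. This proves (a).

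(b) For $M=2$ the number of private genes is $X=|\xi_1\triangle\xi_2|$. Every jump changes it by $\pm1$, and the downward rate is at most $(\rho+\gamma)X$. So the same argument gives $\E[q(\xi_2,\xi_3);X\le3]\le C$. Now apply \eqref{eq:S} to the nonnegative increment $(j+1)W_{j+1}-jW_j$. Its integral over $k$ with respect to $\mu_j$ is $W_j$. For any $k$ it is at most $2\,\#\{i\le j:|\xi_i\triangle k|\le2\}$, so its integral with respect to $K(\mu)$ has mean at most $Cj$. Hence $(j+1)\E W_{j+1}-j\E W_j\le\E W_j+C$.
\end{proof}

By passing to subsequences, we may assume that $\tau$ is bounded or that $\tau\to\infty$. Put $\lambda=\sum_{j=m}^{n-1}1/j$, so that $c\log n\le\lambda\le\log n$. A bar denotes evaluation at $\mu_m$. By Theorem~\ref{T1}, Lemma~\ref{l:comp} and \eqref{eq:emp}, we may assume that, given $\mathcal F_m$, the sequence $\xi_{m+1},\dots,\xi_n$ is a P\'olya sequence with base $m\mu_m+K(\mu_m)$. Indeed, the error is $O(\theta m^{-1/11}+\lambda\theta^{5/4}m^{-1/4})\to0$.

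\medskip\noindent\emph{Step 1: The error of $\tilde\gamma_n$.}
Let $\Phi=\sum_{k\in\mathcal T}1\wedge\lambda\bar t_k$, and let $V_k$ be the contribution of $k$ to $V$. Condition on $\mathcal F_m$, assuming $\kappa_m\le m$. While unseen, $k\in\mathcal T$ is drawn with probability $\gamma\bar t_k/(j+\kappa_m)$. Hence $\E V_k\le C(1\wedge\lambda\bar t_k)$, and $V_k<\ep(1\wedge\lambda\bar t_k)$ has probability at most $\gamma\ep$ for $\ep<1$. By Markov's inequality, $V<\ep\Phi/2$ has probability at most $2\gamma\ep$. Moreover, $(\tilde\gamma_n-\gamma)V$ is a martingale with variance at most $C\Phi$, up to an error $\lambda\kappa_m^2/m=o_P(1)$. It therefore suffices to show $\Psi_n/\Phi=O_P(1)$.

\medskip\noindent\emph{Step 2: Lower bound on $\Phi$ for bounded $\tau$.}
Call $(h,u)$ \emph{good} if $h\in H_m$, $\bar y_u>0$, and $u$ belongs neither to $h$ nor to any neighbour of $h$ in $H_m$. Then $h\cup u\in\mathcal T$, and different good pairs give different types. Each neighbour excludes at most two genes outside $h$.

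Fix a small $\ep>0$. By Lemma~\ref{l:flux}(a) with $M=2$ and Markov's inequality, the following hold with probability at least $1-C\ep-o(1)$:
\[ \bar D\ge\ep\theta/4,\qquad\bar A\le\theta/\ep,\qquad\sum_h\mu_m(h)^2\le1/(\ep\theta). \]
Then the types with $\mu_m(h)>1/(\ep^4\theta)$ have total mass at most $\ep^3$. The sum of $\mu_m(h)\bar y_u$ over the remaining good pairs is at least $\ep\theta/4-\ep^2\theta-2W_m$, and $W_m=O_P(\log\theta)$. For these pairs $\lambda\mu_m(h)\bar y_u\le\tau/\ep^4$ is bounded. Thus $\Phi\ge c_\ep\lambda\theta$, and $\lambda\theta$ is of order $\Psi_n$.

\medskip\noindent\emph{Step 3: Lower bound on $\Phi$ for $\tau\to\infty$.}
Let $H'=\{h:x_h\ge1/(\theta\sqrt\tau)\}$ and $U'=\{u:y_u\ge1/\sqrt\tau\}$. By \eqref{eq:x}, the expected number of types which occur exactly once in a sample of size $M$ and have $x_h\notin[\ep^2/M,\ep^{-2}/M]$ is at most $C\ep^2\theta$. An individual with a private gene has a type which occurs once. So for $M\ge\theta$, Lemma~\ref{l:flux}(a) shows that this window contains at least $\ep\theta/2$ types, with probability at least $1-C\ep-o(1)$. There are $c_\ep\log\tau$ disjoint windows with $\theta\le M\le\ep^2\theta\sqrt\tau$. The same argument applies to genes, using \eqref{eq:y} and $2\le M\le\ep^2\sqrt\tau$. Apply Markov's inequality to the number of failing windows. With probability at least $1-C\ep-o(1)$, we can choose $p=\lceil c_\ep\theta\log\tau\rceil$ types in $H'$ and $p$ genes in $U'$.

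By Chernoff's bound, with high probability all members of $H'$ and $U'$ have at least half of their true frequency in $\mu_m$. Then every extension $k=h\cup u\ne h$ formed from our choices has $\lambda\bar t_k\ge c$. Two types have at most one common extension, so the number of extensions is at least $p^2/2-\sum_{h\in H'}|h|$. The last sum is $O_P(\theta^2\log\tau)$ by \eqref{eq:size} with $M=\lceil\theta\sqrt\tau\rceil$, because each $h\in H'$ lies in $H_M$ with probability at least $1/2$.

An extension of $h$ outside $\mathcal T$ is contained in a neighbour of $h$ in $H_m$, and arises from it by removing at most one gene. The number of such extensions is therefore at most
\[ \min\Big(4\theta\sqrt\tau\,W_m,\ \sum_{h\in H_m}(1+|h|)\Big)=O_P\big(\min(\theta\sqrt\tau,\theta^2)\log(\theta\tau)\big). \]
Distinguishing $\tau\le\theta$ from $\tau>\theta$, this is $o_P(p^2)$. Hence $\Phi\ge cp^2$, which is of order $\Psi_n$.

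\medskip\noindent\emph{Step 4: Optimality.}
For bounded $\tau$ the claim is \eqref{eq:kl}. Let $\tau\to\infty$ and $\delta=\gamma'-\gamma$. Since $\theta\log m=o(\Psi_n)$, the laws of the first $m$ individuals are at distance $o(1)$ by \eqref{eq:kl}. Given these individuals, compare the two P\'olya sequences. Their predictive laws are proportional to $\beta=j\mu_j+K(\mu_m)$ and to $\beta+\delta\sum_k\bar t_k\delta_k$. From $w-w^2\le\log(1+w)\le w$ for small $|w|$, the relative entropy of one step is at most $\delta^2$ times the mean of $(\bar t_k/\beta(k))^2$ at $k=\xi_{j+1}$.

The first appearance of $k$ contributes $(\bar t_k/\bar a_k)^2$, and occurs with probability at most $1\wedge\lambda\bar a_k$. Its repetitions contribute at most $\sum_i\bar t_k^2/i^2$. As $\bar t_k\le1$, the total relative entropy is at most
\[ C\delta^2\sum_k1\wedge\lambda\bar t_k\le C\delta^2\sum_{h,u}1\wedge\theta\tau\mu_m(h)\bar y_u . \]
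For $x,y\in[0,1]$ and $\tau\ge1$ we have $1\wedge\theta\tau xy\le\big((1\wedge\theta\tau x)+\theta x/\tau\big)(1\wedge\tau^2y)$. This bounds the double sum by a product of two sums. By Jensen's inequality, \eqref{eq:x} and \eqref{eq:y}, each has mean $O(\theta\log\tau)$. So the relative entropy is $O_P(\delta^2\Psi_n)=o_P(1)$, and Pinsker's inequality finishes the proof. \qed

\subsection{Proof of Theorem \ref{T3}}
From now on the parameters are fixed, and constants in $O(\cdot)$ may be random. By Theorem~\ref{T1}, an event which has probability one under all $\PP^{(m)}$ has probability one under $\PP$. So in almost sure martingale theorems we may treat $\pi_j$ as the conditional law of $\xi_{j+1}$. We use L\'evy's conditional Borel--Cantelli lemma and the martingale strong law (Hall and Heyde, 1980, Chapter 2) in this way. Note that $\kappa_j$ is bounded almost surely.

\begin{lemma}[Rare types and rare genes]\label{l:rare}
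Statements (a)--(c) hold almost surely.
\begin{enumerate}
\item[(a)] For all $p,\eta>0$, the sums $\sum_uy_u^\eta$ and $\sum_h(1+|h|)^px_h^\eta$ are finite, and
\[ \sum_k(1+|k|)\big(|l_k(\mu_j)-l_k|+|t_k(\mu_j)-t_k|\big)=O(j^{-1/3}). \]
\item[(b)] Every $k$ with $a_k>0$ appears in the sample. The sum of $1+|h|$ over the rearranged types in $H_n$ is $o(\log n)$. Over the rearranged types with $x_h\ge e^{-L}$ it is $o(L)$.
\item[(c)] The number of gain types in $H_n$ is asymptotic to $\theta\log n$. With finitely many exceptions, the $i$th gain type is $g_i=b_i\cup u_i$ for an earlier type $b_i$ and a new gene $u_i$. We have $-\log x_{g_i}\sim-\log y_{u_i}\sim i/\theta$. As $J\to\infty$, $\frac1J\sum_{i\le J}1_{\{b_i=b\}}\to x_b$ for all $b$, and $\frac1J\sum_{i\le J}|b_i|\to A$.
\item[(d)] In probability, $\frac1J\sum_{i\le J}(1-x_{g_i}/y_{u_i})\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
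(a) The sums are finite by \eqref{eq:x}, \eqref{eq:y} and $|h|\le x_h^{-\eta}\sum_uy_u^\eta$. The last expression in (a) is $O(\Delta_j)$, where $\Delta_j=\sum_h(1+|h|)^2|\mu_j(h)-x_h|$. Given $\mu$, this is a reverse submartingale with mean $O(j^{-1/2})$. Doob's inequality along powers of two gives $\Delta_j=O(j^{-1/3})$.

(b), (c) Let $f_j$ be $\mathcal F_j$-measurable functions which vanish on $H_j$ and satisfy $|f_j(k)|\le1+|k|$. By (a), all moments of $|h|$ under $\mu_j$ are bounded, so $\int f_j^2d\pi_j=O(1/j)$. The strong law gives
\[ \sum_{j<n}f_j(\xi_{j+1})=\sum_{j<n}\int f_j\,d\pi_j+o(\log n). \]
The urn adds a new gene to the type $b$ with probability $\theta\mu_j(b)/(j+\kappa_j)$. This gives the number of gain types and the two averages in (c). If $a_k>0$, then $\sum_j\pi_j(k)=\infty$, so $k$ appears. (There are countably many such $k$, each a set of sampled genes.) Hence $\sum_{k\notin H_j}(1+|k|)a_k(\mu_j)\to0$, which gives the bound $o(\log n)$.

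Finally, let $J_h$ be the index at which $h$ first appears. Given $\mu$, it lies outside $[x_h^{-1+\eta},x_h^{-1-\eta}]$ with probability at most $2x_h^\eta$. This is summable, so $\log J_h\sim-\log x_h$. The same holds for genes, and the remaining claims follow.

(d) By (c), the first $j$ individuals carry $O(\log j)$ genes. Hence $K(\mu_j)$ gives mass $O(j^{-1}\log^2j)$ to the types which contain a currently private gene. A new type of this kind is drawn with summable probability. So for all but finitely many genes, the first two carriers have the same type. Given $\mu$, let $e_u$ be the probability that they differ for gene $u$. Then $e_u\to0$ along the genes, by bounded convergence. But $e_u$ is also the conditional mean of $1-x_h/y_u$, where $h$ is the first carrier of $u$. Sum over the $O(J)$ genes with $y_u\ge e^{-2J/\theta}$, which eventually include $u_1,\dots,u_J$.
\end{proof}

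\begin{lemma}[Counting informative types]\label{l:count}
Let $\mathcal A(L)$ be the set of rearranged types with $a_k\ge e^{-L}$. As $L\to\infty$, we have $\sum_{k\in\mathcal A(L)}l_k/a_k=O(L)$ and, in probability,
\[ \frac1L\sum_{k\in\mathcal A(L)}\frac{l_k^2}{a_k^2}\to I_2,\qquad\frac1{L^2}\sum_{k\in\mathcal A(L)}\frac{t_k^2}{a_k^2}\to I_3 . \]
\end{lemma}

\begin{proof}
A pair $(h,u)$ with $u\in h$ is a \emph{loss} with target $h\setminus u$ and weight $\rho x_h$. A pair with $u\notin h$ is a \emph{transfer} with target $h\cup u$ and weight $\gamma x_hy_u$. Then $a_k$ is the total weight with target $k$. By Lemma~\ref{l:rare}(a), the $\eta$th powers of the weights are summable for all $\eta>0$. In particular,
\begin{equation}\label{eq:a}
\sum_ka_k^\eta<\infty .
\end{equation}
Fix $\ep>0$, and call a pair \emph{heavy} if its weight is at least $e^{-(1+\ep)L}$. The other pairs have total weight $O(e^{-(1+\ep/2)L})$. So each $k\in\mathcal A(L)$ is the target of a heavy pair, and $l_k/a_k=O(e^{-\ep L/2})$ unless it is the target of a heavy loss. By Lemma~\ref{l:rare}(b,c), there are $O(L)$ heavy losses and $O(L^2)$ heavy transfers. This proves the first claim. It also shows that $t_k/a_k=1/\gamma+o(1)$ for all but $O(L)$ members of $\mathcal A(L)$.

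Choose a finite set $\mathcal B$ of types with $\sum_{b\notin\mathcal B}(1+|b|)x_b<\ep$. Call $i$ \emph{regular} if $b_i\in\mathcal B$ and $u_i$ belongs neither to a member of $\mathcal B$ nor to an exceptional gain type. The second condition excludes finitely many $i$.

\emph{Transfers.} Up to $O(\ep L^2)$ exceptions, the heavy transfers are the pairs $(g_i,u_j)$ with $i\ne j$ regular and $i+j\le(1-\ep)\theta L$. These have weight at least $e^{-L}$. The target $b_i\cup\{u_i,u_j\}$ is not a gain type, since it differs from $g_{\max(i,j)}$. So it lies in $\mathcal A(L)$. It determines $\{i,j\}$ and $b_i$. Hence targets coincide only for $(i,j)$ and $(j,i)$ with $b_i=b_j$. The number of $(i,j)$ with $i+j\le J$ and $(b_i,b_j)=(b,b')$ is $(x_bx_{b'}+o(1))J^2/2$. Letting $\ep\to0$,
\[ |\mathcal A(L)|\sim\frac{\theta^2L^2}2\Big(1-\frac12\sum_bx_b^2\Big)=\gamma^2I_3L^2 . \]

\emph{Losses.} The losses $(g_i,u_i)$ with regular $i$ have targets in the finite set $\mathcal B$. Up to $O(\ep L)$ exceptions, the other heavy losses are the pairs $(g_i,v)$ with $i\le(1-\ep)\theta L$ regular and $v\in b_i$. Their targets $k=(b_i\setminus v)\cup u_i$ are distinct and lie in $\mathcal A(L)$. All types in the sum $l_k$ contain $u_i$, and one of them is $g_i$. One term of $t_k$ is $x_{b_i\setminus v}y_{u_i}$, and the others involve types which contain $u_i$ and differ from $g_i$. Therefore
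\[ x_{g_i}\le l_k\le y_{u_i},\qquad0\le t_k-x_{b_i\setminus v}\,y_{u_i}\le y_{u_i}-x_{g_i}. \]
By Lemma~\ref{l:rare}(d), $l_k/a_k=(\rho+\gamma x_{b_i\setminus v})^{-1}+o(1)$ for all but $o_P(L)$ indices $i$. Sum the squares, use Lemma~\ref{l:rare}(c), and let $\ep\to0$.
\end{proof}

Let $s_j=z_j/(\vt\cdot z_j)$, with $s_j=0$ if $z_j=0$. These vectors are bounded by a deterministic constant.

\begin{lemma}[Observed information]\label{l:info}
In probability, $\Gamma_n^{-1}\sum_{j<n}s_js_j^{\top}\,\Gamma_n^{-1}\to I$.
\end{lemma}

\begin{proof}
The first row and column follow from Lemma~\ref{l:rare}(c). Put $L=\log\log n$ and $m=\lceil(\log n)^9\rceil$. The steps $j<m$ contribute $o(L)$ to the other entries. For $j\ge m$, the error in Lemma~\ref{l:rare}(a) is $O((\log n)^{-3})$. We claim that for each $\ep\in(0,1)$, with high probability all of $\mathcal A((1-\ep)L)$ lies in $H_n$, and each rearranged type in $H_n\setminus H_m$ lies in $\mathcal A((1+\ep)L)$. For such types $s_j=(0,l_k,t_k)/a_k+O(1/\log n)$, so the result then follows from Lemma~\ref{l:count}.

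Since $m\to\infty$, we may prove the claim under $\PP^{(m)}$. Stop the urn as soon as $\kappa_j>L$ or $\sum_k|a_k(\mu_j)-a_k(\mu_m)|>(\log n)^{-2}$. This happens with vanishing probability. At most $2L\log n$ types have $a_k(\mu_m)\ge\frac12(\log n)^{\ep-1}$. Given $\mathcal F_m$, each of them stays unseen until $n$, without a stop, with probability at most $\exp(-c(\log n)^\ep)$. This proves the first inclusion.

By \eqref{eq:a}, the sum of those $a_k(\mu_m)$ which are at most $2(\log n)^{-1-\ep}$ is $o_P(1/\log n)$. So the conditional probability that one of these types first appears as a rearranged type between $m$ and $n$, before the stop, is $o_P(1)$. This proves the second inclusion.
\end{proof}

Write $\pi_js_j$ for the mean of $s_j$ when $\xi_{j+1}$ is drawn from $\pi_j$. Selection puts no mass on unseen types, so
\[ \pi_js_j=\frac1{j+\kappa_j}\Big(1,\sum_{k\notin H_j}l_k(\mu_j),\sum_{k\notin H_j}t_k(\mu_j)\Big)=O(1/j). \]
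Hence $S_n=\sum_{j<n}(s_j-\pi_js_j)+O(1)$. Fix $v\in\mathbb R^3$ and let $X_{nj}=v\cdot\Gamma_n^{-1}(s_j-\pi_js_j)$. These variables tend to zero uniformly, and $\sum_jX_{nj}^2\to v\cdot Iv$ in probability by Lemma~\ref{l:info}.

We follow the method of McLeish (1974). Let $\Pi_n=\prod_{j<n}(1+iX_{nj})$, stopped when the sum of squares exceeds a constant $c$. Then $\Pi_n$ is uniformly bounded. Under $\PP^{(m)}$ its conditional mean given $\mathcal F_r$ tends to $1$, for each fixed $r\ge m$. By approximation, $\E^{(m)}[(\Pi_n-1)Y]\to0$ for every bounded function $Y$ of the sample. Letting $m\to\infty$ in Theorem~\ref{T1}, the same holds under $\PP$. On $\{v\cdot Iv<c\}$ we have $\exp(i\sum_jX_{nj})=\Pi_ne^{-v\cdot Iv/2}+o_P(1)$. As $c$ is arbitrary, $\Gamma_n^{-1}S_n\Rightarrow I^{1/2}Z$ stably.

Finally, Taylor's formula and Lemma~\ref{l:info} give, locally uniformly in $v$,
\[ \ell_n(\vt+\Gamma_n^{-1}v)-\ell_n(\vt)=v\cdot\Gamma_n^{-1}S_n-\tfrac12\,v\cdot Iv+o_P(1). \]
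The matrix $I$ is positive definite, because $A>0$ by Lemma~\ref{l:rare}(c). By concavity, a maximizer exists with high probability, and $\Gamma_n(\hat\vt_n-\vt)=I^{-1}\Gamma_n^{-1}S_n+o_P(1)$. The statistic $\hat\vt_n$ does not involve $\sigma$, so its consistency gives the singularity. \qed

\subsection{Proof of Theorem \ref{T4}}
Let $\delta=\Gamma_n^{-1}v_n$. If $\xi_{j+1}=h\in H_j$, set
\[ r_j=\frac{(0,l_h(\mu_j),t_h(\mu_j))}{j\mu_j(h)+a_h(\mu_j)}, \]
and set $r_j=0$ otherwise. Fix $m$. Let $P'_n$ be the law of $m$ individuals from $\PP_\vt$, followed by $n-m$ draws from the urn with parameter $\vt+\delta$. Since $K$ is linear in the parameter, the density of $P_n'$ with respect to $\PP_\vt^{(m)}$ on $\mathcal F_n$ is
\[ \Lambda_n=\prod_{j=m}^{n-1}\frac{1+\delta\cdot(s_j+r_j)}{1+\delta\cdot\pi_j(s_j+r_j)} . \]
By Lemma~\ref{l:rare}(a), the $i$th repetition of the type $h$ has $|r_j|^2=O((a_h^2+J_h^{-2/3})/i^2)$. As $|H_n|=O(\log n)$, we obtain $\sum_j|r_j|^2<\infty$. Also $\pi_jr_j=O(1/j)$. So $\sum_j(r_j-\pi_jr_j)$ has bounded increments and finite quadratic variation, and converges almost surely. Together with Lemma~\ref{l:info}, this shows that under $\PP_\vt$, for every fixed $m$,
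\begin{equation}\label{eq:Lam}
\log\Lambda_n=v\cdot\Gamma_n^{-1}S_n-\tfrac12\,v\cdot Iv+o_P(1).
\end{equation}

It remains to compare $\Lambda_n$ with the true likelihood ratio $\Lambda_n^*$. By Theorem~\ref{T1} at $\vt+\delta$ and the continuity of $\PP^m_\vt$ in $\vt$, we have $\limsup_n\|\PP^n_{\vt+\delta}-P_n'\|\le C\theta m^{-1/11}$. For any $c>0$,
\[ \E_\vt\big[|\Lambda_n^*-\Lambda_n|;\ \Lambda_n\le c\big]\le\|\PP^n_{\vt+\delta}-P_n'\|+c\,\|\PP_\vt-\PP^{(m)}_\vt\| . \]
The main term in \eqref{eq:Lam} is tight and does not depend on $m$. Letting first $n$, then $m$ and then $c$ tend to infinity proves the theorem. \qed

\section*{References}
\small
\begin{description}\setlength{\itemsep}{0pt}
\item Andreani, N., E. Hesse and M. Vos (2017). Prokaryote genome fluidity is dependent on effective population size. \emph{ISME J.} 11.
\item Baumdicker, F., W. Hess and P. Pfaffelhuber (2010). The diversity of a distributed genome in bacterial populations. \emph{Ann. Appl. Probab.} 20.
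\item Baumdicker, F., W. Hess and P. Pfaffelhuber (2012). The infinitely many genes model for the distributed genome of bacteria. \emph{Genome Biol. Evol.} 4.
\item Baumdicker, F. and P. Pfaffelhuber (2014). The infinitely many genes model with horizontal gene transfer. \emph{Electron. J. Probab.} 19. Numbering as in arXiv:1301.6547.
\item Blackwell, D. and J. MacQueen (1973). Ferguson distributions via P\'olya urn schemes. \emph{Ann. Statist.} 1.
\item Collins, R. and P. Higgs (2012). Testing the infinitely many genes model for the evolution of the bacterial core genome and pangenome. \emph{Mol. Biol. Evol.} 29.
\item De Iorio, M. and R. Griffiths (2004). Importance sampling on coalescent histories I. \emph{Adv. Appl. Probab.} 36.
\item Ewens, W. (1972). The sampling theory of selectively neutral alleles. \emph{Theor. Popul. Biol.} 3.
\item Favero, M. and H. Hult (2022). Asymptotic behaviour of sampling and transition probabilities in coalescent models under selection and parent dependent mutations. \emph{Electron. Commun. Probab.} 27.
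\item Fu, Y.-X. and W.-H. Li (1993). Maximum likelihood estimation of population parameters. \emph{Genetics} 134.
\item Hall, P. and C. Heyde (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\item Hoppe, F. (1984). P\'olya-like urns and the Ewens' sampling formula. \emph{J. Math. Biol.} 20.
\item Jeganathan, P. (1982). On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal. \emph{Sankhy\=a A} 44.
\item Joyce, P. (1994). Likelihood ratios for the infinite alleles model. \emph{J. Appl. Probab.} 31.
\item Joyce, P. (1995). Robustness of the Ewens sampling formula. \emph{J. Appl. Probab.} 32.
\item Kelly, L. and G. Nicholls (2017). Lateral transfer in stochastic Dollo models. \emph{Ann. Appl. Stat.} 11.
\item Li, N. and M. Stephens (2003). Modeling linkage disequilibrium and identifying recombination hotspots using single-nucleotide polymorphism data. \emph{Genetics} 165.
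\item McInerney, J., A. McNally and M. O'Connell (2017). Why prokaryotes have pangenomes. \emph{Nat. Microbiol.} 2.
\item McLeish, D. (1974). Dependent central limit theorems and invariance principles. \emph{Ann. Probab.} 2.
\item Myers, S. (2003). \emph{The Detection of Recombination Events Using DNA Sequence Data}. Thesis, University of Oxford.
\item Stephens, M. and P. Donnelly (2000). Inference in molecular population genetics. \emph{J. R. Stat. Soc. B} 62.
\item Tettelin, H. et al. (2005). Genome analysis of multiple pathogenic isolates of \emph{Streptococcus agalactiae}: implications for the microbial ``pan-genome''. \emph{Proc. Natl. Acad. Sci. USA} 102.
\item Watterson, G. (1975). On the number of segregating sites in genetical models without recombination. \emph{Theor. Popul. Biol.} 7.
\end{description}
\end{document}
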